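\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\h}{{\rm h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pmin}{\pi_{\min}}

\title{A Short Proof of Low Degree Hardness for Broadcasting on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of inferring the root of a broadcast process on a tree from a low degree polynomial of its $N$ leaves. Huang and Mossel proved that, for every ergodic chain below the Kesten--Stigum bound, polynomials of degree $c\log N$ are asymptotically uncorrelated with the root. In a second paper they reached degree $N^c$. Both proofs are long.

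We give a short, self-contained proof that covers both ranges of the degree, as well as the version of the first theorem for fractal capacity. It also gives the optimal exponential rate of decay. The proof conditions on a single layer of the tree, where one orthogonal projection reduces the problem to degree $1$. Transition matrices with zero entries need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds against low degree polynomials are a standard form of evidence that an inference problem is hard, see \cite{KWB,SW}. Most of them are proved by expanding in an orthogonal basis of independent random variables. Broadcasting on trees is a basic model in which no convenient basis of this kind is known.

In this model a label is passed from the root of a tree to its $N$ leaves through a Markov chain, and one tries to infer the root from the leaves. Let $d$ be the arity of the tree and $\lambda$ the modulus of the second eigenvalue of the chain. Counting the leaves of each type gives information about the root when $d\lambda^2>1$ \cite{KS}, and asymptotically none when $d\lambda^2<1$ \cite{MP}. The threshold $d\lambda^2=1$ is called the \emph{Kesten--Stigum bound}. For many chains the root can still be inferred below this bound \cite{Mossel01}, although not after enough noise has been added to the leaves \cite{JM}.

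Koehler and Mossel \cite{KM} showed that polynomials of degree $N^c$ are uncorrelated with the root when $\lambda=0$, and asked whether low degree polynomials fail whenever $d\lambda^2<1$. Huang and Mossel answered this question for degree $c\log N$ in \cite{HM24}, and then for degree $N^c$ in \cite{HM25}. These are the only two proofs that we know of. Both split the polynomial into pieces indexed by vertices in many layers, and then estimate the covariances between the pieces. In \cite{HM24}, chains with forbidden transitions require in addition a second induction and a specially constructed basis of functions on the state space.

The purpose of this paper is to give a proof with none of these steps. It uses only elementary linear algebra, the orthogonality of martingale differences, and the geometric convergence of a finite Markov chain.

\subsection{Definitions and Main Result}

Let $T$ be a finite tree with root $\rho$ and depth $\ell$. We write $L_k(u)$ for the set of descendants of $u$ that lie exactly $k$ layers below $u$. The elements of $L=L_\ell(\rho)$ are called leaves, and $L_u$ is the set of leaves in the subtree rooted at $u$.

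\begin{defi}
The tree $T$ has degree dominated by $d\ge1$ with parameter $R\ge1$ if $|L_k(u)|\le Rd^k$ for all $u\in T$ and $k\ge0$.
\end{defi}

Throughout, $M$ is an irreducible and aperiodic transition matrix on $[q]=\{1,\dots,q\}$, with $q\ge 2$. Its stationary distribution is $\pi$, and $\lambda<1$ is the largest modulus of an eigenvalue other than $1$.

\begin{defi}[Broadcast Process]
The broadcast process $X=(X_v)_{v\in T}$ is generated as follows. The root label $X_\rho$ has law $\pi$. Given the labels of the first $j$ layers, the labels in the next layer are independent, and a child of $u$ receives a label with law $M(X_u,\cdot)$.
\end{defi}

For $S\subseteq T$ we write $x_S=(x_v)_{v\in S}$.

\begin{defi}[Efron--Stein Degree]
A function $f:[q]^L\to\R$ has Efron--Stein degree at most $k$ if it is a sum of functions $f_S(x_S)$ with $S\subseteq L$ and $|S|\le k$.
\end{defi}

The following is the main theorem of \cite{HM24}.

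\begin{theor}\label{thm:main}
Let $T$ have depth $\ell$ and degree dominated by $d$ with parameter $R$, and suppose that $d\lambda^2<1$. There is a constant $c>0$, depending only on $M$ and $1-d\lambda^2$, such that every $f$ of Efron--Stein degree at most $c\ell/(1+\log R)$ satisfies
\begin{equation}\label{eq:main}
\var\big(\E[f(X_L)\mid X_\rho]\big)\le\big(\max\{d\lambda^2,\lambda\}\big)^{\ell/4}\,\var\big(f(X_L)\big).
\end{equation}
\end{theor}

\subsection{Strahler Number and Proof Overview}

In \cite{HM24} the bound \eqref{eq:main} is also proved with \emph{fractal capacity} in place of degree. A single leaf has fractal capacity $1$. A larger set $S\subseteq L$ is split into nonempty \emph{branch parts} by the subtrees of the children of its nearest common ancestor, and its fractal capacity is one more than the largest fractal capacity of a branch part. A function has fractal capacity at most $K$ if it is a sum of functions $f_S(x_S)$ over sets $S$ of fractal capacity at most $K$.

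We work with a smaller parameter, the classical Horton--Strahler number \cite{Horton,Strahler} of the subtree spanned by $S$.

\begin{defi}[Strahler Number]
A {\bf $1$-fork} is a set consisting of one leaf. A {\bf $(K+1)$-fork} is the union of a $K$-fork in $L_v$ and a $K$-fork in $L_w$, where $v\ne w$ lie in the same layer. The Strahler number $\sigma(S)$ of $S\subseteq L$ is the largest $K$ such that $S$ contains a $K$-fork, with $\sigma(\emptyset)=0$.

For $u\in T$ and an integer $K\ge0$, let $\cP_K(u)$ be the linear span of the functions $f_S(x_S)$ with $S\subseteq L_u$ and $\sigma(S)\le K$. In particular, $\cP_0(u)$ consists of the constants.
\end{defi}

\begin{lemma}\label{lem:strahler}
Let $S\subseteq L$.
\begin{enumerate}
\item If $S\neq\emptyset$, then $\sigma(S)\le1+\log_2|S|\le|S|$, and $\sigma(S)$ is at most the fractal capacity of $S$.
\item If $\sigma(S)\le K$ with $K\ge1$, then $\sigma(S\cap L_v)\le K$ for every $v$, with equality for at most one vertex $v$ in each layer.
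\end{enumerate}
\end{lemma}

\begin{proof}
A $K$-fork has $2^{K-1}$ elements, which gives the first bound. For the comparison with fractal capacity we use induction on $|S|$. Suppose that $S$ contains a $(K+1)$-fork, with halves in $L_v$ and $L_w$. The nearest common ancestor of $S$ lies strictly above $v$, so the first half is contained in one branch part. That part has fractal capacity at least $K$ by induction, and so $S$ has fractal capacity at least $K+1$. In (2), two vertices with equality would produce a $(K+1)$-fork in $S$.
\end{proof}

Here is the statement that we prove.

\begin{theor}\label{thm:strahler}
In the setting of Theorem \ref{thm:main}, the following hold for all $K\ge0$ and $f\in\cP_K(\rho)$.
\begin{enumerate}
\item For every $\gamma\in(d\lambda^2,1)$ there is a constant $C=C(M,d,\gamma)\ge1$ such that
\[
\var\big(\E[f(X_L)\mid X_\rho]\big)\le(eR)^{CK}\,\gamma^{\ell}\,\var\big(f(X_L)\big).
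\]
\item If $\lambda=0$ and $qK\le\ell$, then $\E[f(X_L)\mid X_\rho]$ is constant.
\end{enumerate}
\end{theor}

\begin{proof}[Proof of Theorem \ref{thm:main} and of its version for fractal capacity]
Let $K=\lfloor c\ell/(1+\log R)\rfloor$, with $c$ chosen below. In both versions $f\in\cP_K(\rho)$ by Lemma \ref{lem:strahler}(1). If $\lambda=0$, take $c=1/q$ and use Theorem \ref{thm:strahler}(2).

If $\lambda>0$, let $\theta=\max\{d\lambda^2,\lambda\}\in(0,1)$ and use Theorem \ref{thm:strahler}(1) with $\gamma=\theta^{1/2}$. For $c=\log(1/\theta)/(4C)$ we have $(eR)^{CK}\le\theta^{-\ell/4}$, and \eqref{eq:main} follows. In this case $d$ is determined by $M$ and $1-d\lambda^2$, so $c$ has the stated dependence.
\end{proof}

\begin{rem}
A function of degree $k\ge 1$ belongs to $\cP_K(\rho)$ with $K=1+\lfloor\log_2k\rfloor$. Hence, for small $c=c(M,d,\gamma)$, the factor in Theorem \ref{thm:strahler}(1) is at most $(eR)^C\gamma^{\ell/2}$ for all degrees up to $\exp(c\ell/(1+\log R))$. This gives the main theorem of \cite{HM25} as soon as $\ell$ exceeds a constant multiple of $1+\log R$.

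The rate $\gamma$ cannot be taken smaller than $d\lambda^2$. On the $d$-ary tree, consider $\sum_{v\in L}\xi(X_v)$, where $\xi$ is an eigenvector of $M$ whose eigenvalue has modulus $\lambda>0$. Its variance is $O(d^\ell)$ by \eqref{eq:lin1} below, while its conditional expectation has variance of order $(d\lambda)^{2\ell}$. If $\xi$ is complex, take the real or the imaginary part.
\end{rem}

{\bf Proof overview.} The argument has three ingredients.

{\bf I. A recursion over blocks of layers.} Let $\delta_K(u)$ be the largest relative change in $\E f^2$, for $f\in\cP_K(u)$, that is caused by conditioning on $X_u$. We show that going up $O(1+\log R)$ layers contracts $\delta_K$, up to an error proportional to $\delta_{K-1}$.

{\bf II. Reduction to degree 1.} Condition on the labels of $D=L_m(u)$, so that the subtrees below $D$ become independent. Each term of $f$ has Strahler number $K$ in at most one of these subtrees. Projecting that one factor onto $\cP_{K-1}$ and applying Pythagoras' theorem, we find that
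\[
\E[f^2\mid X_D]\approx\Big\|z+\sum_{v\in D}g_v(X_v)\Big\|^2+\sum_{v\in D}r_v(X_v),
\]
with vector valued $g_v$ and nonnegative $r_v$. The error is \emph{multiplicative}. For this reason cancellations between the terms of $f$ do no harm, and we never have to prove that these terms are nearly orthogonal.

{\bf III. Degree 1.} The second moment of $z+\sum_v g_v(X_v)$ given $X_u$ can be computed exactly by revealing the labels one at a time. This is where the condition $d\lambda^2<1$ enters.

Several ideas come from earlier work. Comparing conditional and unconditional second moments is the induction hypothesis of \cite{HM24} for general chains, and also that of \cite{HM25}. Doubling the degree at each step, with the help of tensor products and projections onto polynomials of lower degree, is from \cite{HM25}. The variance decomposition \eqref{eq:var} is standard and is used in \cite{HM24}. Theorem \ref{thm:strahler}(2) is essentially the result of \cite{KM}. The contraction in I is similar in spirit to the contraction of discrepancy in \cite{JM}. What is new is the reduction II, the recursion that it yields, and the short telescoping argument \eqref{eq:telescope}, which takes the place of the basis constructed in \cite{HM24}. We use no result of these papers.

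\begin{itemize}
\item Section \ref{sec:tools} fixes the notation and defines $\delta_K(u)$.
\item Section \ref{sec:induction} states the recursion and deduces Theorem \ref{thm:strahler} from it.
\item Section \ref{sec:deg1} treats polynomials of degree $1$.
\item Section \ref{sec:decomp} carries out the reduction to degree $1$.
\item Section \ref{sec:step} combines the two to prove the recursion.
\end{itemize}

\section{Notation and Basic Tools}\label{sec:tools}

Deleting the vertices $u$ with $L_u=\emptyset$ changes neither the hypotheses nor the law of $(X_\rho,X_L)$, so we assume that there are none. The height $\h(u)$ is the distance from $u$ to $L_u$. We write $\E f$ for $\E f(X)$, and $\E_{u,a}$ for expectation conditioned on $X_u=a$. Every $X_u$ has law $\pi$. Thus, with $\pmin=\min_a\pi(a)>0$,
\begin{equation}\label{eq:trivial}
\E_{u,a}Z\le\pmin^{-1}\,\E Z\qquad\text{for every random variable }Z\ge0.
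\end{equation}
We use the Markov property in the following form. If $D=L_m(u)$, then given $X_u$ and $X_D$ the vectors $X_{L_v}$, $v\in D$, are independent, and the law of $X_{L_v}$ depends only on $X_v$.

Fix $\gamma\in(d\lambda^2,1)$ and set
\[
\kappa=\tfrac12\big(\sqrt d\,\lambda+\sqrt\gamma\big),\qquad\tau=\kappa/\sqrt d,\qquad\text{so that}\qquad\lambda<\tau\le\kappa<\sqrt\gamma<1.
\]
The symbol $\lesssim$ denotes an inequality up to a constant factor that depends only on $M$, $d$ and $\gamma$.

For $g:[q]\to\R$ let $\pi(g)=\sum_a\pi(a)g(a)$ and $\|g\|_\pi^2=\pi(g^2)$. Let $\mathbf 1\pi$ be the matrix all of whose rows equal $\pi$. The matrix $M-\mathbf1\pi$ has spectral radius $\lambda<\tau$, and its $k$th power is $M^k-\mathbf1\pi$ for $k\ge1$. Hence there is $A=A(M,\tau)\ge1$ such that
\begin{equation}\label{eq:mix}
|M^kg(a)-\pi(g)|\le A\tau^k\,\pi(|g|)\qquad\text{for all }g,\ a\in[q]\text{ and }k\ge0.
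\end{equation}
In particular, $\|M^kg\|_\pi\le A\tau^k\|g\|_\pi$ when $\pi(g)=0$.

\begin{defi}
Let $\delta_K(u)$ be the smallest $\delta\ge0$ such that
\[
|\E_{u,a}f^2-\E f^2|\le\delta\,\E f^2\qquad\text{for all }f\in\cP_K(u)\text{ and }a\in[q].
\]
\end{defi}

We have $\delta_0(u)=0$, and $\delta_K(u)\le\pmin^{-1}$ by \eqref{eq:trivial}. The norm of a symmetric bilinear form equals the norm of its quadratic form, so
\begin{equation}\label{eq:polar}
|\E_{u,a}[fg]-\E[fg]|\le\delta_K(u)\sqrt{\E f^2\,\E g^2}\qquad\text{for all }f,g\in\cP_K(u).
\end{equation}

\section{The Inductive Argument}\label{sec:induction}

The whole induction is contained in the next statement.

\begin{prop}\label{prop:step}
There is $C_0=C_0(M,d,\gamma)\ge1$ such that for all integers $K,m\ge1$ and every $u$ with $\h(u)\ge m$,
\[
\delta_K(u)\le C_0R^3\kappa^m\max_{v\in L_m(u)}\delta_K(v)+C_0Rd^m\max_{v\in L_m(u)}\delta_{K-1}(v).
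\]
\end{prop}

We first show that it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:strahler}]
(1) We may assume $K\ge1$. Let $m$ be the least positive integer with $2C_0R^3\kappa^m\le\gamma^{m/2}$, and let $t=2C_0Rd^m\gamma^{-m/2}\ge1$. Since $\kappa<\sqrt\gamma$, we have $m\lesssim1+\log R$, and therefore $\log t\lesssim1+\log R$. For $\h(u)\ge m$, Proposition \ref{prop:step} gives
\[
\delta_K(u)\le\frac{\gamma^{m/2}}2\Big(\max_{v\in L_m(u)}\delta_K(v)+t\max_{v\in L_m(u)}\delta_{K-1}(v)\Big).
\]
By induction on $\h(u)$, it follows that for all $u$ and all $K\geq 0$,
\[
\delta_K(u)\le\pmin^{-1}\,t^K\,\gamma^{(\h(u)-m)/2}.
\]
The initial cases $K=0$ and $\h(u)<m$ hold because $\delta_0(u)=0$ and $\delta_K(u)\le\pmin^{-1}$. Now apply \eqref{eq:polar} at the root to the functions $f-\E f$ and $1$. This gives
\[
\var\big(\E[f\mid X_\rho]\big)\le\delta_K(\rho)^2\var f\le\pmin^{-2}\gamma^{-m}t^{2K}\,\gamma^\ell\var f,
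\]
and $\pmin^{-2}\gamma^{-m}t^{2K}\le(eR)^{CK}$ for a suitable $C=C(M,d,\gamma)$.

(2) If $\lambda=0$, then $M-\mathbf1\pi$ is nilpotent, so $M^q=\mathbf1\pi$. It suffices to show that $X_S$ is independent of $X_u$ whenever $S\subseteq L_u$, $\sigma(S)\le K$ and $\h(u)\ge qK$. This is trivial for $K=0$. For $K\ge1$ let $D=L_q(u)$. By Lemma \ref{lem:strahler}(2) and induction on $K$, there is $v\in D$ such that $X_{S\cap L_w}$ is independent of $X_w$ for every other $w\in D$. By the Markov property, the law of $X_S$ given $(X_u,X_D)$ then depends only on $X_v$. Finally, $X_v$ is independent of $X_u$ because $M^q=\mathbf1\pi$.
\end{proof}

\section{Variance Estimates for Degree 1 Polynomials}\label{sec:deg1}

For a random vector $G$ in a Euclidean space we write $\var G=\E\|G-\E G\|^2$.

\begin{lemma}\label{lem:linear}
Let $1\le m\le\h(u)$ and $D=L_m(u)$. Let $H$ be a finite dimensional Euclidean space, and let $G=z+\sum_{v\in D}g_v(X_v)$ with $z\in H$ and $g_v:[q]\to H$. Then, for every $a\in[q]$,
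\begin{align}
\var G&\lesssim R\sum_{v\in D}\var g_v(X_v),\label{eq:lin1}\\
\big|\E_{u,a}\|G\|^2-\E\|G\|^2\big|&\lesssim R^2\kappa^m\sqrt{\E\|G\|^2\cdot\var G}.\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
It is enough to treat $H=\R$. The general case follows by summing over orthonormal coordinates, with the Cauchy--Schwarz inequality for \eqref{eq:lin2}. After changing $z$ we may also assume that $\pi(g_v)=0$ for all $v$, so that $z=\E G$.

\medskip
{\bf Step 1: Variance decomposition.}
For the vertices $w\in L_j(u)$ with $0\le j<m$, define recursively
\[
g_w=\sum_{w'\in L_1(w)}Mg_{w'}.
\]
All these functions have mean zero under $\pi$. Let
\[
\Gamma g=M(g^2)-(Mg)^2\ge0\qquad\text{and}\qquad\cE(g)=\pi(\Gamma g)=\|g\|_\pi^2-\|Mg\|_\pi^2.
\]
Thus $\cE$ is a nonnegative quadratic form. With $p(w)$ denoting the parent of $w$, we have the telescoping identity
\[
G=z+g_u(X_u)+\sum_{j=1}^m\sum_{w\in L_j(u)}\big(g_w(X_w)-Mg_w(X_{p(w)})\big).
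\]
Reveal the labels one at a time, layer by layer, starting with $X_u$. Given the labels revealed before $X_w$, the term indexed by $w$ has mean zero and variance $\Gamma g_w(X_{p(w)})$. Martingale differences are orthogonal, so
\begin{equation}\label{eq:cond}
\E_{u,a}G^2=(z+g_u(a))^2+\sum_{j=1}^m\sum_{w\in L_j(u)}(M^{j-1}\Gamma g_w)(a).
\end{equation}
For $0\le j\le m$ put $n_j=\sum_{w\in L_j(u)}\|g_w\|_\pi^2$. Put also $e_0=n_0$, and $e_j=\sum_{w\in L_j(u)}\cE(g_w)$ for $1\le j\le m$. Averaging \eqref{eq:cond} over $a\sim\pi$ gives
\begin{equation}\label{eq:var}
\var G=\sum_{j=0}^me_j,\qquad\text{where }0\le e_j\le n_j.
\end{equation}

\medskip
{\bf Step 2: Decay towards the root.}
Let $0\le i\le j\le m$ and $w\in L_i(u)$. Then $g_w=M^{j-i}\sum_{w'\in L_{j-i}(w)}g_{w'}$, and the sum has at most $Rd^{j-i}$ terms. By \eqref{eq:mix}, Cauchy--Schwarz and $d\tau^2=\kappa^2$,
\begin{equation}\label{eq:decay}
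n_i\le A^2R\,\kappa^{2(j-i)}\,n_j.
\end{equation}
Together with \eqref{eq:var} this gives $\var G\le A^2Rn_m/(1-\kappa^2)$, which is \eqref{eq:lin1}.

\medskip
{\bf Step 3: Comparison with the variance.}
If $M$ has zero entries, $n_m$ need not be bounded in terms of $\var G$. Such a bound does hold a constant number of layers higher. Let $k$ be the least positive integer with $A^2\tau^{2k}\le1/2$, and suppose for the moment that $m\ge k$.

Fix $w\in L_{m-k}(u)$, and let $y_i=\sum_{w'\in L_i(w)}g_{w'}$ for $0\le i\le k$. These are functions on $[q]$, with $y_0=g_w$ and $y_{i-1}=My_i$. The choice of $k$ gives $\|y_0\|_\pi^2\le\frac12\|y_k\|_\pi^2$. Therefore
\begin{equation}\label{eq:telescope}
\|g_w\|_\pi^2\le\|y_k\|_\pi^2-\|y_0\|_\pi^2=\sum_{i=1}^k\cE(y_i)\le Rd^k\sum_{i=1}^k\sum_{w'\in L_i(w)}\cE(g_{w'}),
\end{equation}
where the last step is Cauchy--Schwarz for the form $\cE$. Summing over $w$ and using \eqref{eq:var}, we get $n_{m-k}\le Rd^k\var G$. We conclude that, for any $m\ge 1$,
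\begin{equation}\label{eq:energy}
e_j\le A^2R^2d^k\kappa^{2(m-k-j)}\var G\lesssim R^2\kappa^{2(m-j)}\var G\qquad(0\le j\le m).
\end{equation}
Indeed, for $j\le m-k$ this follows from $e_j\le n_j$, \eqref{eq:decay} and the bound on $n_{m-k}$. For $j>m-k$ it follows from $e_j\le\var G$, since the exponent of $\kappa$ is then negative.

\medskip
{\bf Step 4: Conclusion.}
Subtract from \eqref{eq:cond} its average over $a\sim\pi$, and apply \eqref{eq:mix} to the nonnegative functions $\Gamma g_w$. Since $g_u(a)^2\le e_0/\pmin$ and $\tau\le\kappa$,
\[
|\E_{u,a}G^2-\E G^2|\le2|z\,g_u(a)|+|g_u(a)^2-e_0|+A\sum_{j=1}^m\tau^{j-1}e_j\lesssim|z|\sqrt{e_0}+\sum_{j=0}^m\kappa^je_j.
\]
By \eqref{eq:energy} and $\sum_{j=0}^m\kappa^{2m-j}\le\kappa^m/(1-\kappa)$, the right side is $\lesssim R^2\kappa^m\big(|z|\sqrt{\var G}+\var G\big)$. As $\E G^2=z^2+\var G$, this proves \eqref{eq:lin2}.
\end{proof}

\section{Decomposition of Polynomials at One Layer}\label{sec:decomp}

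{\bf In this section and the next} we fix $K$, $m$ and $u$ as in Proposition \ref{prop:step}, and write
\[
D=L_m(u),\qquad\delta=\max_{v\in D}\delta_K(v),\qquad\eta=\max_{v\in D}\delta_{K-1}(v).
\]

\begin{lemma}\label{lem:decomp}
Suppose that $\eta\le1/2$, and let $f\in\cP_K(u)$. There exist a finite dimensional Euclidean space $H$, a vector $z\in H$, and for each $v\in D$ functions $g_v:[q]\to H$, $r_v:[q]\to[0,\infty)$ and a number $s_v\ge0$, with the following properties.
\begin{enumerate}
\item The random variable $Q=\big\|z+\sum_{v\in D}g_v(X_v)\big\|^2+\sum_{v\in D}r_v(X_v)$ satisfies
\[
(1-\eta)^{|D|}\,Q\le\E[f^2\mid X_D]\le(1+\eta)^{|D|}\,Q.
\]
\item For all $v\in D$ and $b\in[q]$,
\[
\|g_v(b)\|^2\le4\delta^2s_v\qquad\text{and}\qquad|r_v(b)-s_v|\le\delta s_v.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: The spaces.}
For $v\in D$ let $\mu_v$ be the law of $X_{L_v}$, let $\Omega_v$ be its support, and let $\mu_v^b$ be the law of $X_{L_v}$ given $X_v=b$. Each $\mu_v^b$ is a measure on $\Omega_v$. We denote the inner products of $L^2(\mu_v)$ and $L^2(\mu_v^b)$ by $\langle\cdot,\cdot\rangle_v$ and $\langle\cdot,\cdot\rangle_{v,b}$, and likewise for the norms. Let $W_v\subseteq V_v$ be the spaces $\cP_{K-1}(v)\subseteq\cP_K(v)$, restricted to $\Omega_v$. By the definition of $\eta$,
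\begin{equation}\label{eq:eta}
(1-\eta)\|\omega\|_v^2\le\|\omega\|_{v,b}^2\le(1+\eta)\|\omega\|_v^2\qquad\text{for }\omega\in W_v.
\end{equation}
In particular $\langle\cdot,\cdot\rangle_{v,b}$ is positive definite on $W_v$. So there is a unique linear map $\Pi_v^b:V_v\to W_v$ such that $\langle\phi-\Pi_v^b\phi,\omega\rangle_{v,b}=0$ for all $\phi\in V_v$ and $\omega\in W_v$. Let $W_v^\perp$ be the orthogonal complement of $W_v$ in $V_v$ for the \emph{unconditioned} inner product $\langle\cdot,\cdot\rangle_v$.

We regard $f$ as a function on $\prod_{v\in D}\Omega_v$. A \emph{$v$-section} of such a function is the function on $\Omega_v$ obtained by fixing all the other coordinates. Let
\[
H=\bigotimes_{v\in D}W_v,\qquad\text{with the norm of }L^2(\mu),\qquad\mu=\bigotimes_{v\in D}\mu_v.
\]
A function of $x_S$, with $S\subseteq L_u$, is a sum of products $\prod_{v\in D}\phi_v(x_{S\cap L_v})$. If $\sigma(S)\le K$, then Lemma \ref{lem:strahler}(2) shows that $\phi_v\in V_v$ for all $v$, and $\phi_v\in W_v$ for all but at most one $v$. Splitting the exceptional factor along $V_v=W_v\oplus W_v^\perp$, we obtain
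\[
f=z+\sum_{v\in D}f_v,\qquad z\in H,\qquad f_v\in W_v^\perp\otimes\bigotimes_{w\ne v}W_w.
\]
Let $\Pi_v^b$ act on the $v$th tensor factor, that is, on each $v$-section. Define
\[
g_v(b)=\Pi_v^bf_v\in H,\qquad r_v(b)=\int(f_v-\Pi_v^bf_v)^2\,d\Big(\mu_v^b\otimes\bigotimes_{w\ne v}\mu_w\Big),\qquad s_v=\int f_v^2\,d\mu.
\]

\medskip
{\bf Step 2: Proof of (1).}
Given $X_D=x$, the law of $X_{L_u}$ is the product measure $\mu^x=\bigotimes_v\mu_v^{x_v}$. Write
\[
f=F_0+\sum_{v\in D}F_v,\qquad F_0=z+\sum_{v\in D}g_v(x_v)\in H,\qquad F_v=f_v-\Pi_v^{x_v}f_v\in V_v\otimes\bigotimes_{w\ne v}W_w.
\]
The $v$-sections of $F_v$ are orthogonal to $W_v$ in $L^2(\mu_v^{x_v})$, while the $v$-sections of all the other terms belong to $W_v$. Integrating first over the $v$th coordinate, we see that the terms are pairwise orthogonal in $L^2(\mu^x)$. Hence
\[
\E[f^2\mid X_D=x]=\int F_0^2\,d\mu^x+\sum_{v\in D}\int F_v^2\,d\mu^x.
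\]
Now replace $\mu_w^{x_w}$ by $\mu_w$, one coordinate at a time. Do this for every $w$ in the integral of $F_0^2$, and for every $w\ne v$ in the integral of $F_v^2$. In each case the $w$-sections belong to $W_w$. So, by \eqref{eq:eta} and Fubini's theorem, the integral before a replacement lies between $1-\eta$ and $1+\eta$ times the integral after it. After at most $|D|$ replacements each, the integrals have become $\|z+\sum_vg_v(x_v)\|^2$ and $r_v(x_v)$. This proves (1).

\medskip
{\bf Step 3: Proof of (2).}
Let $\phi\in W_v^\perp$ be a $v$-section of $f_v$, and let $\psi=\Pi_v^b\phi$. Then $\langle\phi,\psi\rangle_v=0$ and $\langle\phi,\psi\rangle_{v,b}=\|\psi\|_{v,b}^2$. By \eqref{eq:eta} and \eqref{eq:polar},
\[
\tfrac12\|\psi\|_v^2\le\|\psi\|_{v,b}^2=\langle\phi,\psi\rangle_{v,b}-\langle\phi,\psi\rangle_v\le\delta\|\phi\|_v\|\psi\|_v,
\]
so $\|\psi\|_v^2\le4\delta^2\|\phi\|_v^2$. Next, with $(1-\delta)_+=\max\{1-\delta,0\}$,
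\[
(1-\delta)_+\|\phi\|_v^2\le(1-\delta)_+\|\phi-\psi\|_v^2\le\|\phi-\psi\|_{v,b}^2\le\|\phi\|_{v,b}^2\le(1+\delta)\|\phi\|_v^2.
\]
Here the first and third inequalities are Pythagoras' theorem, and the other two follow from the definition of $\delta$. Integrating these bounds over the remaining coordinates with respect to $\bigotimes_{w\ne v}\mu_w$ gives (2).
\end{proof}

\section{Induction Step: Proof of Proposition \ref{prop:step}}\label{sec:step}

Let $\varepsilon=|D|\eta$. Since $|D|\le Rd^m$, it suffices to prove that $\delta_K(u)\lesssim R^3\kappa^m\delta+\varepsilon$. If $\varepsilon>1/2$, this follows from $\delta_K(u)\le\pmin^{-1}$. So assume that $\varepsilon\le1/2$.

Fix $f\in\cP_K(u)$ and $a\in[q]$, apply Lemma \ref{lem:decomp}, and let $G=z+\sum_vg_v(X_v)$. Note that $\E Q=\E\|G\|^2+\sum_v\pi(r_v)$ is a sum of nonnegative terms. We {\bf claim} that there are constants $c_v$ such that
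\begin{equation}\label{eq:claim}
\var G\lesssim R\delta^2\,\E Q\qquad\text{and}\qquad\sum_{v\in D}\pi(|r_v-c_v|)\le2\delta\,\E Q.
\end{equation}
If $\delta>1/2$, take $c_v=0$. Both left sides are then at most $\E Q$, which is enough. If $\delta\le1/2$, take $c_v=s_v$. Lemma \ref{lem:decomp}(2) gives $s_v\le2\pi(r_v)$, so $\sum_vs_v\le2\,\E Q$. The second bound now follows from $|r_v-s_v|\le\delta s_v$. The first follows from \eqref{eq:lin1} and $\var g_v(X_v)\le4\delta^2s_v$. This proves the claim.

Apply \eqref{eq:lin2} to $G$, and \eqref{eq:mix} to each function $r_v-c_v$. With \eqref{eq:claim} we get
\[
|\E_{u,a}Q-\E Q|\lesssim R^2\kappa^m\sqrt{\E Q\cdot\var G}+\kappa^m\sum_{v\in D}\pi(|r_v-c_v|)\lesssim R^3\kappa^m\delta\,\E Q.
\]

It remains to pass from $Q$ to $\Phi=\E[f^2\mid X_D]$. We have $(1-\eta)^{|D|}\ge1-\varepsilon$ and $(1+\eta)^{|D|}\le e^\varepsilon\le1+2\varepsilon$. So Lemma \ref{lem:decomp}(1) gives $|\Phi-Q|\le2\varepsilon Q$ and $\E Q\le2\,\E f^2$. By the Markov property, $\E_{u,a}f^2=\E_{u,a}\Phi$. Using \eqref{eq:trivial} for $Q$, we conclude that
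\[
|\E_{u,a}f^2-\E f^2|\le|\E_{u,a}Q-\E Q|+2\varepsilon\big(\E_{u,a}Q+\E Q\big)\lesssim\big(R^3\kappa^m\delta+\varepsilon\big)\,\E f^2.
\]
This proves Proposition \ref{prop:step}, and with it Theorems \ref{thm:strahler} and \ref{thm:main}. \qed

\end{document}
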